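\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ff}{\mathfrak{f}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{On steady subsonic Euler-Poisson flows\\ in general three-dimensional nozzles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
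We prove that subsonic potential flows in curved three-dimensional nozzles are structurally stable as solutions of the full steady Euler-Poisson system. The perturbed data include the incoming flow angles, the Bernoulli function, the entropy, the exit pressure, the background charge and the shape of the nozzle. Every subsonic potential flow without stagnation points that enters and leaves normally is stable, with no symmetry and no restriction on the Mach number or the electric field. If the flow leaves through an arbitrary transversal exit, it is stable for all Debye lengths outside a discrete set, and it is always stable for the Euler equations. The only compatibility condition is that the incoming direction be tangent to the wall. Two examples show that the velocity need not be Lipschitz at the rim of the exit, and that local uniqueness can fail for flows that enter and leave at arbitrarily small angles.
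\end{abstract}

\begin{center}
\begin{minipage}{5.5in}
2020 Mathematics Subject Classification: 35Q35; 35J25; 76G25.

\medskip
Key words: Euler-Poisson system, subsonic flow, vorticity, curved nozzle, oblique derivative problem, edge singularity.
\end{minipage}
\end{center}

\section{Introduction}

A steady flow of charged particles with density $\rho$, velocity $u$, entropy $S$ and electrostatic potential $\varphi$ satisfies
\begin{equation}\label{EP}
\begin{cases}
\dv(\rho u)=0,\\
\rho\,u\cdot\nabla u+\nabla p=\rho\nabla\varphi,\\
u\cdot\nabla S=0,\\
\Delta\varphi=\lambda\rho-b(x).
\end{cases}
\end{equation}
Here $p=e^S\rho^\gamma/\gamma$ with $\gamma>1$, and $b$ is the background charge. For semiconductors and plasmas $\lambda>0$ is the inverse square of the Debye length, usually normalized to $1$. The value $\lambda=0$ gives the Euler equations with a prescribed potential force, and $\lambda<0$ corresponds to self-gravitation. The sound speed, enthalpy, temperature and Bernoulli function are given by
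\[
c^2=e^S\rho^{\gamma-1},\qquad h=\frac{c^2}{\gamma-1},\qquad T=\frac h\gamma,\qquad B=\frac12|u|^2+h-\varphi ,
\]
so that $\dd h=T\dd S+\dd p/\rho$.

We study the boundary value problem posed by Weng \cite{W1}. The flow angles, the Bernoulli function and the normal electric field are given at the inlet, and the pressure and the potential are given at the exit. For isentropic flow in a rectangular cylinder, \cite[Theorem 3.1]{W1} gives a locally unique solution near certain one-dimensional flows of low Mach number and small electric field. The proof removes the walls by reflection. General three-dimensional nozzles are left open in \cite[Remark 3.2]{W1}, because of a loss of derivatives along particle paths.

The smallness assumption has since been removed in special geometries. Bae, Duan and Xie \cite{BDX1} found a cancellation in the linearized potential flow equations. They used it to prove that one-dimensional subsonic flows are stable among potential flows, also under small deformations of the nozzle. Vorticity was included for plane flows in \cite{BDX2,XZ} and for axisymmetric flows in \cite{BW}. Fully three-dimensional rotational flows were obtained in rectangular cylinders by Weng \cite{W2}, and between concentric cylinders by Weng, Yang and Zhang \cite{WYZ}.

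The results closest to ours concern straight cylinders of arbitrary cross section. Weng and Yao \cite{WY} treat the Euler equations near a constant state, with prescribed mass flux. Zhang \cite{Z} treats self-gravitating flows near one-dimensional states, with prescribed axial velocity at the exit. Both require the incoming vorticity to vanish at the wall. For the Euler equations with prescribed normal flux, more general domains were considered by Alber \cite{A} and Seth \cite{Se} in the incompressible case and by Molinet \cite{M} in the barotropic case. In these works the boundary is smooth or the angles at its edges are restricted.

Our main result, Theorem \ref{main}, solves the problem of \cite{W1} in a general nozzle. The wall may be curved, the cross section may be multiply connected, and the exit may meet the wall at any angle in $(0,\pi)$. The background is any subsonic potential flow that enters normally and moves forward to the exit. It need not be close to a symmetric flow, and the vorticity of the perturbed flow need not vanish at the wall. If the background leaves normally, it is stable for every $\lambda\ge0$. In general it is stable for all $\lambda$ outside a discrete set that does not contain $0$.

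It is natural to ask whether \emph{every} irrotational subsonic flow through a nozzle is stable for $\lambda>0$, and whether smooth data give solutions that are smooth up to the edges. Propositions \ref{nonunique} and \ref{nonlip} answer both questions in the negative. We do not decide whether a positive exceptional value of $\lambda$ can occur when the entry is normal and the exit is oblique.

The proof has three ingredients. First, we integrate the momentum equations by Weber's transformation (see \cite{Ser}). Weber's formula appears to lose a derivative, but only through a gradient. This was used by Constantin \cite{C} for unsteady incompressible flow, and here we remove the gradient with a paraproduct. Second, we allow $\nabla u$ to blow up at the exit at a rate that is integrable along streamlines. The estimates at the rim of the exit then rest on the fact that the linearized pressure condition is a derivative in a direction tangent to the wall. Third, the cancellation of \cite{BDX1} does not depend on the background being one-dimensional.

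Section 2 contains the reformulation and the background solutions. Section 3 contains the results and their proofs. Two estimates for scalar elliptic problems are proved in the Appendix.

\section{Preliminary}

\subsection{Nozzles and function spaces}

Let $\Sigma$ be a compact connected smooth surface, with or without boundary. Put $M=[0,1]\times\Sigma$, with points $(t,y)$. The inlet, exit and wall are
\[
\Gamma_0=\{t=0\},\qquad\Gamma_1=\{t=1\},\qquad\Gamma_w=[0,1]\times\p\Sigma .
\]
Near $\p\Sigma$ we use collar coordinates $y=(s,r)$, where $r\ge0$ vanishes on $\p\Sigma$. A nozzle is the image of $M$ under an embedding into $\R^3$. We pull the Euclidean metric back to a metric $g$ and consider \eqref{EP} on $(M,g)$. A $C^{2,\alpha}$ deformation of the nozzle thus becomes a $C^{1,\alpha}$ perturbation of $g$. Flatness is never used, so $g$ may be any Riemannian metric. We write $v=g(u,\cdot)$ for the velocity $1$-form, and $i^*$ for the pull-back of forms to $\Gamma_0\cong\Sigma$.

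The norms of $C^\theta$ and $C^{m,\theta}$ are $\|\cdot\|_\theta$ and $\|\cdot\|_{m,\theta}$. For $0<\alpha<\sigma$ and $\frac12<\sigma<1$, let $X$ be the space of functions or tensors with finite norm
\[
\|f\|_X=\|f\|_\sigma+|\nabla f|_*,\qquad
|K|_*=\sup_{0<\ell<1}\Big(\ell^{1-\sigma}\|K\|_{L^\infty(M_\ell)}+\ell^{1+\alpha-\sigma}[K]_{\alpha;M_\ell}\Big),
\]
where $M_\ell=\{t\le1-\ell\}$. Elements of $X$ are $C^\sigma$ on $M$ and $C^{1,\alpha}$ away from the exit, up to the wall and the inlet. We have $C^{1,\alpha}(M)\subset X\subset H^1(M)$. By the product and chain rules, $X$ is an algebra, and composition with a smooth function preserves bounded subsets of $X$.

\subsection{A Weber formulation for the Euler-Poisson equations}

In this subsection $g\in C^{1,\alpha}$, and $u\in X$ is tangent to $\Gamma_w$ and satisfies $u\cdot\nabla t>0$ on $M$. Constants depend on an upper bound for $\|u\|_X$ and a lower bound for $u\cdot\nabla t$.

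\begin{lemma}\label{transport}
The solution of $u\cdot\nabla q=f$, $q|_{\Gamma_0}=q^{in}$, satisfies
\[
\|q\|_{1,\alpha}\le C(\|f\|_X+\|q^{in}\|_{1,\alpha}),\qquad
\|q\|_{\alpha}\le C(\|f\|_\alpha+\|q^{in}\|_{\alpha}).
\]
\end{lemma}

\begin{proof}
Write $u/(u\cdot\nabla t)=\p_t+a(t,\cdot)$. The vector field $a(t,\cdot)$ on $\Sigma$ is tangent to $\p\Sigma$, and
\[
\|\nabla_ya(t)\|_\infty\le C(1-t)^{\sigma-1},\qquad [\nabla_ya(t)]_\alpha\le C(1-t)^{\sigma-\alpha-1}.
\]
Both bounds are integrable. By Gronwall's inequality, the flow $\Psi_t$ of $a$ is bounded in $C^{1,\alpha}(\Sigma)$ for $0\le t\le1$, with Jacobian bounded below. The first bound shows that $\nabla_y\Psi_t$ is $C^\sigma$ in $t$, and $\p_t\Psi_t=a(t,\Psi_t)$ is $C^\sigma$ on $M$. Hence $(t,y)\mapsto(t,\Psi_t(y))$ is a $C^{1,\alpha}$ diffeomorphism of $M$. Both estimates now follow in the same way from
\[
q(t,\Psi_t(y))=q^{in}(y)+\int_0^t\frac{f}{u\cdot\nabla t}(t',\Psi_{t'}(y))\,\dd t'.\qedhere
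\]
\end{proof}

Let $Y:M\to\Sigma$ send a point to the starting point of its streamline. Suppose that $\varphi\in X$, that $B$ and $S$ are constant along streamlines with $C^{1,\alpha}$ inlet values, and that $h=B+\varphi-\frac12|u|^2>0$. Then $h$ and $S$ determine $\rho,p,T\in X$. For fixed constants $B_0,S_0$, define
\begin{equation}\label{w}
\begin{gathered}
w=Y^*(i^*v)+(B-B_0)\,\dd\tau_1+(S-S_0)\,\dd\tau_2,\\
u\cdot\nabla\tau_1=1,\qquad u\cdot\nabla\tau_2=-T,\qquad \tau_1=\tau_2=0\ \text{ on }\Gamma_0 .
\end{gathered}
\end{equation}
By Lemma \ref{transport}, $w\in C^\alpha$. Clearly $i^*w=i^*v$.

\begin{lemma}\label{weber}
The momentum equations hold if and only if $v-w=\dd\psi$ for some $\psi\in C^{1,\alpha}(M)$ that vanishes on $\Gamma_0$.
\end{lemma}

\begin{proof}
In Crocco's form, the momentum equations say that the $1$-form
$\mathcal C=\iota_u\dd v+\dd B-T\dd S$ vanishes. We always have $\mathcal C(u)=0$. Let $u\cdot\nabla\psi'=|u|^2$ with $\psi'|_{\Gamma_0}=0$, and set
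\[
\Theta=v-\dd\psi'-Y^*(i^*v)+\tau_1\dd B+\tau_2\dd S
=v-w-\dd\big(\psi'-(B-B_0)\tau_1-(S-S_0)\tau_2\big).
\]
Then $\Theta(u)=0$ in $M$ and $\Theta=0$ on $\Gamma_0$. Use $(\tau_1,Y^1,Y^2)$ as coordinates for $t<1$, so that $u=\p_{\tau_1}$, and let the index $j$ denote the component along $\p_{Y^j}$. The variational equation for the flow of $u$ gives $\p_{\tau_1}v_j=(\iota_u\dd v+\dd|u|^2)_j$. Therefore $\p_{\tau_1}\Theta_j=\mathcal C_j$, and $\mathcal C=0$ is equivalent to $\Theta=0$.

If $\Theta=0$, then $v-w$ has the stated form. Conversely, if $v-w$ has that form, then $\Theta$ is the differential of a function that vanishes on $\Gamma_0$. This function is constant along streamlines, so $\Theta=0$.
\end{proof}

Write $w\simeq w'$ if $w-w'$ is the differential of a $C^{1,\alpha}$ function that vanishes on $\Gamma_0$. The next lemma recovers the derivative lost in \eqref{w}.

\begin{lemma}\label{gain}
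Let $m\ge1$, and let $w=\sum_jf_j\,\dd q_j$ be a finite sum with $f_j,q_j\in C^{m,\alpha}(M)$ and $i^*w\in C^{m,\alpha}(\Sigma)$. Then $w\simeq w'$, where
\[
\|w'\|_{m,\alpha}\le C\Big(\sum_j\|f_j\|_{m,\alpha}\|q_j\|_{m,\alpha}+\|i^*w\|_{m,\alpha}\Big).
\]
\end{lemma}

\begin{proof}
On $\R^3$ use Bony's decomposition $fq=\Pi_fq+\Pi_qf+\mathcal R(f,q)$. Both $\Pi_fq$ and the symmetric remainder $\mathcal R(f,q)$ are bounded in $C^{m,\alpha}$ by $C\|f\|_\infty\|q\|_{m,\alpha}$; see \cite[Theorems 2.82 and 2.85]{BCD}. Thus in
\[
f\,\dd q=\dd(\Pi_fq)+\big\{\Pi_{\dd q}f-\Pi_{\dd f}q+\mathcal R(\dd q,f)\big\},
\]
both $\Pi_fq$ and the term in braces are bounded in $C^{m,\alpha}$. Localize $f_j$ by a partition of unity, extend the functions to $\R^3$ in each chart, and multiply this identity by a cutoff equal to $1$ on the support of $f$. This gives $w=w''+\dd\psi$, with $w''$ and $\psi$ bounded in $C^{m,\alpha}$. Put $\bar\psi(t,y)=\psi(0,y)$. Then $\dd\bar\psi=i^*w-i^*w''$ belongs to $C^{m,\alpha}$, and we take $w'=w''+\dd\bar\psi$.
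\end{proof}

\subsection{Background solutions}

Fix a smooth metric $g_0$ on $M$.

\begin{definition}\label{bg}
A \emph{background solution} consists of $v_0,\rho_0,\varphi_0\in X$ with $\rho_0>0$, constant entropy $S_0$ and constant Bernoulli function $B_0$, such that:
\begin{enumerate}
\item[(a)] $v_0=\dd\psi_0$, where $\psi_0=0$ on $\Gamma_0$;
\item[(b)] $\dv(\rho_0u_0)=0$, and $u_0$ is tangent to $\Gamma_w$;
\item[(c)] $|u_0|<c_0$ and $u_0\cdot\nabla t>0$ on $M$;
\item[(d)] in the weak sense, $\Delta\varphi_0\in L^\infty$, and $E_0=\p_n\varphi_0$ is $C^\alpha$ on each of $\Gamma_0$ and $\Gamma_w$.
\end{enumerate}
It \emph{leaves normally} if $u_0$ is normal to $\Gamma_1$.
\end{definition}

A background solution solves \eqref{EP} for each $\lambda$, with $b_0=\lambda\rho_0-\Delta\varphi_0$. For a smooth flow, the condition $u_0\cdot\nabla t>0$ only says that there is no stagnation point and that the flow enters through $\Gamma_0$ and leaves transversally through $\Gamma_1$. Indeed, one can then take $t$ to be the elapsed fraction of the transit time.

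\begin{remark}
All one-dimensional subsonic flows with positive velocity, in cylinders of any smooth cross section, are background solutions that leave normally. So are subsonic radial flows in conical nozzles. For examples without symmetry, take any smooth function $\psi$ without critical points and a tube of its gradient lines. Start the tube on a level set and end it on a transversal surface, for instance another level set. Solve $\dv(\rho_0\nabla\psi)=0$ along these lines, let $u_0$ be a constant multiple of $\nabla\psi$, and define $\varphi_0$ by Bernoulli's law. The maximal Mach number can be any number in $(0,1)$.
\end{remark}

Set
\[
k=\rho_0/c_0^2,\qquad A=\rho_0g_0^{-1}-k\,u_0\otimes u_0 .
\]
The tensor $A\in X$ is positive definite by (c). Since $v_0$ is a multiple of $\dd t$ on $\Gamma_0$ and $u_0$ is tangent to the wall,
\begin{equation}\label{orth}
A\,\dd r=\rho_0g_0^{-1}\dd r\ \text{ on }\Gamma_w,\qquad
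g_0^{-1}(\dd t,\dd r)=A(\dd t,\dd r)=0\ \text{ on }\Gamma_0\cap\Gamma_w .
\end{equation}
Let $\omega<\pi$ be the largest interior angle between $\Gamma_w$ and $\Gamma_1$, taken over all points of the edge and over the two metrics $g_0$ and $A^{-1}$. We assume from now on that
\begin{equation}\label{sigma}
0<\alpha<\sigma,\qquad \frac12<\sigma<\sigma_*:=\min\Big\{1,\frac{\pi}{2\omega}\Big\},
\end{equation}
with $\sigma_*=1$ if there is no wall. This is no restriction on the nozzle, because $\sigma_*>\frac12$. If the background leaves normally, then $\sigma_*=1$.

\section{Structural stability of background solutions}

Let $\beta$ be a $1$-form on $\Sigma$. We impose on $(M,g)$ the conditions
\begin{equation}\label{BC}
\begin{cases}
i^*v=v(\p_t)\,\beta,\quad B=B^{in},\quad S=S^{in}&\text{on }\Gamma_0,\\
u\cdot\nabla r=0&\text{on }\Gamma_w,\\
\p_n\varphi=E&\text{on }\Gamma_0\text{ and }\Gamma_w,\\
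p=p_e,\quad\varphi=\varphi_e&\text{on }\Gamma_1 .
\end{cases}
\end{equation}
The first condition says that $v$ is parallel to $\dd t+\beta$. In a straight cylinder it prescribes $u_2/u_1$ and $u_3/u_1$, as in \cite{W1}. A continuous flow without stagnation points can exist only if this direction is tangent to the wall:
\begin{equation}\label{comp}
g^{-1}(\dd t+\beta,\dd r)=0\quad\text{on }\Gamma_0\cap\Gamma_w .
\end{equation}
For solutions in $X$, the first three equations of \eqref{EP} hold classically in the interior. The Poisson equation and its Neumann condition mean that
\begin{equation}\label{weak}
\int_M\big(g^{-1}(\dd\varphi,\dd\zeta)+(\lambda\rho-b)\zeta\big)\dd V_g=\int_{\Gamma_0\cup\Gamma_w}E\zeta\,\dd S_g
\end{equation}
for all $\zeta\in\mathbb H=\{\zeta\in H^1(M):\zeta|_{\Gamma_1}=0\}$. The size of the perturbation is
\begin{align*}
\eps={}&\|g-g_0\|_{1,\alpha}+\|(\beta,\,B^{in}-B_0,\,S^{in}-S_0,\,\varphi_e-\varphi_0|_{\Gamma_1})\|_{1,\alpha}\\
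&+\|p_e-p_0|_{\Gamma_1}\|_\sigma+\|E-E_0\|_{C^\alpha(\Gamma_0)\times C^\alpha(\Gamma_w)}+\|b-b_0\|_\infty .
\end{align*}

\subsection{Main results}

\begin{theorem}\label{main}
Consider a background solution, with exponents satisfying \eqref{sigma}. There is a set $\cE\subset\R\setminus\{0\}$, with no finite accumulation point, that has the following properties.
\begin{enumerate}
\item[(i)] For each $\lambda\notin\cE$ there are $\eps_0,\delta_0,C>0$ such that, if \eqref{comp} holds and $\eps\le\eps_0$, then \eqref{EP}, \eqref{BC} has a subsonic solution with
\begin{equation}\label{est}
\|(v,\rho,S,\varphi)-(v_0,\rho_0,S_0,\varphi_0)\|_X\le C\eps .
\end{equation}
It is the only solution for which the left side of \eqref{est} is at most $\delta_0$.
\item[(ii)] If the background leaves normally, then $\cE\cap[0,\infty)=\emptyset$.
\end{enumerate}
\end{theorem}

The constants depend on the background and on $\lambda,\alpha,\sigma$. Dilating the nozzle by a factor $L$ amounts to replacing $\lambda$ by $L^2\lambda$. So for $\lambda=1$, a background with an oblique exit is stable at all sizes outside a discrete set, and in particular at all small sizes.

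When there are no edges, the solution is as smooth as the data.

\begin{corollary}\label{smooth}
Suppose that $\p\Sigma=\emptyset$, the background is smooth, $g=g_0$, $\lambda\notin\cE$ and $m\ge2$. In the definition of $\eps$, measure $E-E_0$ in $C^{m-1,\alpha}$, $b-b_0$ in $C^{m-2,\alpha}$, and the other data in $C^{m,\alpha}$. Then for small $\eps$ the estimate \eqref{est} holds in $C^{m,\alpha}(M)$.
\end{corollary}

For $\Sigma=\mathbb T^2$, $\lambda=1$ and $m=3$, this gives \cite[Theorem 3.1]{W1} for every one-dimensional subsonic background, with one more derivative on the velocity (compare \cite{W2}). With a curved wall, however, the range $\sigma<1$ in case (ii) is optimal.

\begin{proposition}\label{nonlip}
For a uniform flow in a circular cylinder, with $\lambda=1$, there are arbitrarily small real analytic perturbations of the data for which the velocity given by Theorem \ref{main} is not Lipschitz.
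\end{proposition}

Moreover, unconditional stability does not extend to all irrotational flows.

\begin{proposition}\label{nonunique}
Let $1<\gamma<2$, $\lambda=1$ and $\theta_0>0$. There is a smooth irrotational subsonic flow in a nozzle in $\R^3$, with $b>0$ and no stagnation points, that has the following properties. It crosses the inlet and the exit at angles less than $\theta_0$ from the normal. For every $m$, each of its $C^m$ neighborhoods contains two different solutions of \eqref{EP}, \eqref{BC} with identical data.
\end{proposition}

\subsection{The linearized problem}

In this subsection and in the Appendix, integrals and divergences refer to $g_0$. Let $X_0=\{\Phi\in X:\Phi|_{\Gamma_1}=0\}$. Let $\cY$ be the space of functionals
\[
\ff(\zeta)=\int_M(K\cdot\nabla\zeta+f\zeta),\qquad\zeta\in\mathbb H,
\]
normed by the infimum of $|K|_*+\|f\|_\infty$ over all such representations. Boundary integrals over $\Gamma_0$ or $\Gamma_w$ with $C^\alpha$ densities belong to $\cY$. To see this, write the trace of $\zeta$ as the integral of $-\p_t\zeta$, or of $-\p_r(j(r)\zeta)$ with a cutoff $j$. Let $\mathbb F_0$ be the space of continuous vector fields that are tangent to $\Gamma_w$ and divergence free in the sense of distributions.

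The following two lemmas are proved in the Appendix.

\begin{lemma}\label{poisson}
For $\ff\in\cY$, let $\Phi=N\ff\in\mathbb H$ solve $\int_M\nabla\Phi\cdot\nabla\zeta=\ff(\zeta)$ for all $\zeta\in\mathbb H$. Then $\|N\ff\|_X\le C\|\ff\|_{\cY}$.
\end{lemma}

\begin{lemma}\label{oblique}
Let $\theta\in\{\alpha,\sigma\}$ and $G\in C^\theta(\Gamma_1)$. Let $F\in C^\theta(M)$ be a vector field with $F\cdot\nabla r=0$ on $\Gamma_0\cap\Gamma_w$. Then the problem
\begin{equation}\label{obl}
A\,\dd\chi-F\in\mathbb F_0,\qquad\chi=0\ \text{ on }\Gamma_0,\qquad u_0\cdot\nabla\chi=G\ \text{ on }\Gamma_1
\end{equation}
has a unique solution $\chi\in C^{1,\theta}(M)$, and $\|\chi\|_{1,\theta}\le C(\|F\|_\theta+\|G\|_\theta)$. If $F\in X$ and $G\in C^\sigma$, then
$\|\dd\chi\|_X\le C(\|F\|_X+\|G\|_\sigma)$.
\end{lemma}

For a perturbation $(z,\Phi)$ of $(v_0,\varphi_0)$, the linearized mass flux and enthalpy are
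\[
\cV(z,\Phi)=Az+k\Phi u_0,\qquad\cH(z,\Phi)=\Phi-z(u_0),
\]
and the linearized density is $k\cH$. We look for $\chi\in C^{1,\alpha}$ and $\Phi\in X_0$ such that
\begin{equation}\label{lin}
\begin{cases}
z=\dd\chi+W,\qquad\chi|_{\Gamma_0}=0,\\
\cV(z,\Phi)-F\in\mathbb F_0,\qquad\cH(z,\Phi)|_{\Gamma_1}=G,\\
\int_M\big(\nabla\Phi\cdot\nabla\zeta+\lambda k\cH(z,\Phi)\zeta\big)=\ff(\zeta)\quad\text{for all }\zeta\in\mathbb H .
\end{cases}
\end{equation}

\begin{proposition}\label{linear}
There is a set $\cE\subset\R\setminus\{0\}$, with no finite accumulation point, such that the following holds for $\lambda\notin\cE$. Let $W,F,G\in C^\alpha$ and $\ff\in\cY$, with $i^*W=0$ and $F$ tangent to $\Gamma_w$. Then \eqref{lin} has a unique solution, and
\begin{align}
\|z\|_\alpha+\|\Phi\|_X&\le C(\|W\|_\alpha+\|F\|_\alpha+\|G\|_\alpha+\|\ff\|_{\cY}),\label{low}\\
\|z\|_X+\|\Phi\|_X&\le C(\|W\|_X+\|F\|_X+\|G\|_\sigma+\|\ff\|_{\cY}).\label{high}
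\end{align}
The pair $(z,\Phi)$ does not change if $W$ is replaced by $W'\simeq W$. It satisfies
\begin{equation}\label{hom}
i^*z=0,\qquad g_0^{-1}(z,\dd r)=0\ \text{ on }\Gamma_w .
\end{equation}
If the background leaves normally, then $\cE\cap[0,\infty)=\emptyset$.
\end{proposition}

\begin{proof}
By \eqref{orth} and $i^*W=0$, the field $AW$ is tangent to the wall along $\Gamma_0\cap\Gamma_w$. So we may let $\chi_1$ solve \eqref{obl} with data $(F-AW,\,-G-W(u_0))$. For $\Phi\in X_0$, let $\chi_\Phi$ solve \eqref{obl} with data $(-k\Phi u_0,0)$. Then \eqref{lin} is equivalent to $\chi=\chi_1+\chi_\Phi$ together with
\[
(I-\lambda\mathcal T)\Phi=N\big(\ff+\lambda k\,(\dd\chi_1+W)(u_0)\big),\qquad
\mathcal T\Phi:=-N\big(k\cH(\dd\chi_\Phi,\Phi)\big).
\]
The two lemmas give $\|\mathcal T\Phi\|_X\le C\|\Phi\|_\alpha$. Since $\alpha<\sigma$, the operator $\mathcal T$ is compact on $X_0$. It does not depend on $\lambda$. Let $\cE$ be the set of real $\lambda$ for which $I-\lambda\mathcal T$ has a nontrivial kernel. Then $0\notin\cE$, the set $\cE$ has no finite accumulation point, and $I-\lambda\mathcal T$ is invertible for $\lambda\notin\cE$.

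This bounds $\|\Phi\|_X$ by the right side of \eqref{low}. Lemma \ref{oblique} then gives \eqref{low} and \eqref{high}. A change from $W$ to $W'\simeq W$ is absorbed into $\chi$. The conditions \eqref{hom} follow from \eqref{lin} and \eqref{orth}.

Suppose finally that the background leaves normally, that $\lambda>0$, and that all data vanish. On $\Gamma_1$ we have $\Phi=u_0\cdot\nabla\chi=0$, so the normal component of $\cV$ is $\rho_0\p_n\chi=0$. Testing the two equations with $\chi$ and $\Phi$ gives
\[
\int_M\big(A(\dd\chi,\dd\chi)+k\Phi\,u_0\cdot\nabla\chi\big)=0,\qquad
\int_M\big(|\nabla\Phi|^2+\lambda k\Phi^2-\lambda k\Phi\,u_0\cdot\nabla\chi\big)=0 .
\]
Multiply the first identity by $\lambda$ and add it to the second. The mixed terms cancel, as in \cite{BDX1}, and we obtain $\chi=\Phi=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Take $\cE$ from Proposition \ref{linear}. Part (ii) is then proved, and we fix $\lambda\notin\cE$. As in \cite{W1}, we construct a map that preserves a ball in a high norm and contracts in a low norm.

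\medskip
\noindent\emph{Step 1. Homogeneous conditions at the inlet and the wall.}
Extend $\beta$ to $M$ independently of $t$. Define a vector field $\xi$ along $\Gamma_w$ by requiring, for all covectors $z$, that
\[
z(\xi)=g^{-1}\big(z+z(\p_t)\beta,\dd r\big)-g_0^{-1}(z,\dd r).
\]
Extend its components independently of $r$ and cut them off inside the collar. By \eqref{orth} and \eqref{comp}, $\dd t(\xi)=0$ on $\Gamma_0$. Set
\[
Pz=z+z(\p_t)\beta-z(\xi)\frac{\dd r}{g^{-1}(\dd r,\dd r)} .
\]
Then $\|P-I\|_{1,\alpha}\le C\eps$, and
\[
P\,\dd t=\dd t+\beta\ \text{ on }\Gamma_0,\qquad g^{-1}(Pz,\dd r)=g_0^{-1}(z,\dd r)\ \text{ on }\Gamma_w .
\]
Put $\varphi^\sharp(t,y)=\varphi_e(y)-\varphi_0(1,y)$ and write
\begin{equation}\label{ansatz}
v=P(v_0+z),\qquad\varphi=\varphi_0+\varphi^\sharp+\Phi .
\end{equation}
The flow angle and slip conditions are then equivalent to \eqref{hom}, and $\varphi|_{\Gamma_1}=\varphi_e$ is equivalent to $\Phi|_{\Gamma_1}=0$. Let $\Xi$ be the set of pairs $\mathbf U=(z,\Phi)\in X\times X_0$ that satisfy \eqref{hom} and $\|\mathbf U\|_X\le\delta$, where $\delta$ is small. By the Arzel\`a--Ascoli theorem, $\Xi$ is complete for the norm
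\[
\|\mathbf U\|_{low}=\|z\|_\alpha+\|\Phi\|_X .
\]

\medskip
\noindent\emph{Step 2. The iteration map.}
For $\mathbf U\in\Xi$, define $v,\varphi$ by \eqref{ansatz} and put $u=g^{-1}v$. Lemma \ref{transport} applies uniformly when $\delta$ and $\eps$ are small. Set
\[
B=B^{in}\circ Y,\qquad S=S^{in}\circ Y,\qquad h=B+\varphi-\tfrac12g^{-1}(v,v).
\]
These determine $\rho$, $T$ and the form $w$ in \eqref{w}. Let $\mu=\dd V_g/\dd V_{g_0}$, and let $\mathfrak h(p,S)$ be the enthalpy as a function of pressure and entropy. Define
\begin{align*}
W&=w-(P-I)(v_0+z),\\
F&=\cV(\mathbf U)+\rho_0u_0-\mu\rho u,\\
G&=\big(\cH(\mathbf U)-h+\mathfrak h(p_e,S)\big)\big|_{\Gamma_1},\\
\ff(\zeta)&=\int_M\big(K\cdot\nabla\zeta+(\lambda f+\mu b-b_0)\zeta\big)\dd V_{g_0}
+\int_{\Gamma_0\cup\Gamma_w}\zeta\,(E\,\dd S_g-E_0\,\dd S_{g_0}),
\end{align*}
where
\[
K=(g_0^{-1}-\mu g^{-1})\,\dd(\varphi_0+\Phi)-\mu g^{-1}\dd\varphi^\sharp,\qquad f=\rho_0+k\cH(\mathbf U)-\mu\rho .
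\]
We have $i^*W=i^*w-i^*v=0$, and $F$ is tangent to the wall. Let $\Lambda\mathbf U$ be the solution of \eqref{lin} with these data.

The equation $\Lambda\mathbf U=\mathbf U$ says exactly that
\[
v=w+\dd(\psi_0+\chi),\qquad\mu\rho u-\rho_0u_0\in\mathbb F_0,\qquad h=\mathfrak h(p_e,S)\ \text{ on }\Gamma_1
\]
for some $\chi\in C^{1,\alpha}$ vanishing on $\Gamma_0$, and that \eqref{weak} holds. For the last point we use \eqref{weak} for the background. By Lemma \ref{weber}, a fixed point solves \eqref{EP}, \eqref{BC}. Conversely, $B$ and $S$ are constant along the streamlines of any solution in $X$. So every solution whose pair $\mathbf U$ lies in $\Xi$ is a fixed point.

\medskip
\noindent\emph{Step 3. Estimate in the high norm.}
Choose finitely many smooth functions $y^j$ on $\Sigma$ whose differentials span every cotangent space. Write $i^*v=v(\p_t)\beta=\sum_j\eta_j\,\dd y^j$, with $\eta_j$ depending linearly on $i^*v$. Then $w=\sum_jf_j\,\dd q_j$, where $(f_j,q_j)$ runs over the pairs
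\[
(\eta_j\circ Y,\ y^j\circ Y),\qquad(B-B_0,\ \tau_1),\qquad(S-S_0,\ \tau_2).
\]
We have $\|i^*w\|_{1,\alpha}\le C\eps$, and Lemma \ref{transport} gives
\begin{equation}\label{fq}
\|f_j\|_{1,\alpha}\le C\eps,\qquad\|q_j\|_{1,\alpha}\le C .
\end{equation}
By Lemma \ref{gain}, $W\simeq W'$ with $\|W'\|_X\le C\eps$.

The quantities $F$, $G$ and $f$ are smooth pointwise functions of the background, of $\mathbf U$, and of
\[
e=(g-g_0,\ P-I,\ \varphi^\sharp,\ B-B_0,\ S-S_0,\ p_e-p_0).
\]
The last entry occurs only in $G$. By the definitions of $\cV$ and $\cH$, these functions and their first derivatives in $\mathbf U$ vanish at $(\mathbf U,e)=0$. Also $|K|_*\le C\eps$. Taylor's formula gives
\[
\|F\|_X+\|G\|_\sigma+\|\ff\|_{\cY}\le C(\eps+\|\mathbf U\|_X^2).
\]
Hence, by \eqref{high},
\begin{equation}\label{self}
\|\Lambda\mathbf U\|_X\le C_1(\eps+\|\mathbf U\|_X^2).
\end{equation}

\medskip
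\noindent\emph{Step 4. Contraction in the low norm.}
Let $\mathbf U^1,\mathbf U^2\in\Xi$ and $D=\|\mathbf U^1-\mathbf U^2\|_{low}$. We have
\[
u^1\cdot\nabla(f_j^1-f_j^2)=-(u^1-u^2)\cdot\nabla f_j^2,\qquad\|(f_j^1-f_j^2)|_{\Gamma_0}\|_\alpha\le C\eps D .
\]
By Lemma \ref{transport} and \eqref{fq}, $\|f_j^1-f_j^2\|_\alpha\le C\eps D$. In particular $\|T^1-T^2\|_\alpha\le CD$, and the same argument gives $\|q_j^1-q_j^2\|_\alpha\le CD$. Since $q_j^1=q_j^2$ on $\Gamma_0$, we may subtract the differential of $\sum_jf_j^2(q_j^1-q_j^2)$ to obtain
\[
w^1-w^2\simeq\sum_j\Big((f_j^1-f_j^2)\,\dd q_j^1-(q_j^1-q_j^2)\,\dd f_j^2\Big).
\]
Thus $W^1-W^2$ is equivalent to a form whose $C^\alpha$ norm is at most $C\eps D$. The structure of $F,G,f$ noted in Step 3 gives
\[
\|(F^1-F^2,\,G^1-G^2,\,f^1-f^2)\|_\alpha\le C(\eps+\delta)D,
\]
and $|K^1-K^2|_*\le C\eps D$. By \eqref{low},
\[
\|\Lambda\mathbf U^1-\Lambda\mathbf U^2\|_{low}\le C_2(\eps+\delta)D .
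\]

Fix $\delta$ with $(C_1+C_2)\delta\le\frac14$, and then $\eps_0\le\delta$ with $C_1\eps_0\le\delta/2$. Then $\Lambda$ is a contraction of $\Xi$. By \eqref{self}, its fixed point satisfies $\|\mathbf U\|_X\le2C_1\eps$. This gives \eqref{est}, and the flow is subsonic if $\eps_0$ is small. Any solution within $\delta_0$ of the background has $\|\mathbf U\|_X\le C(\delta_0+\eps)\le\delta$ when $\delta_0$ and $\eps_0$ are small, so it coincides with the fixed point. \qed

\begin{proof}[Proof of Corollary \ref{smooth}]
Now $M$ has smooth boundary. Starting from \eqref{low}, apply the classical Schauder estimates alternately to $\Phi$ and $\chi$. This gives \eqref{high} with $z,\Phi,W,F,G$ measured in $C^{m,\alpha}$, when $\ff$ consists of a $C^{m-2,\alpha}$ source and $C^{m-1,\alpha}$ Neumann data. Since $g=g_0$, the functional in Step 2 has this form. For $\mathbf U\in C^{m,\alpha}$, the standard estimates for flows give \eqref{fq} in $C^{m,\alpha}$. By Lemma \ref{gain}, \eqref{self} therefore holds in $C^{m,\alpha}$. The iterates $\Lambda^n0$ are then $O(\eps)$ in that norm, and so is their limit.
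\end{proof}

\subsection{Proof of Proposition \ref{nonlip}}

Let $M=[0,1]\times\{R\le1\}$, where $R^2=x_2^2+x_3^2$. The background is a uniform subsonic axial flow with $\varphi_0=0$ and $b_0=\rho_0$. Change only the incoming direction, taking $\beta=\eps'(x_2\dd x_3-x_3\dd x_2)$ with $\eps'\neq0$ small. By uniqueness, the solution is axisymmetric. Denote its axial, radial and azimuthal velocities by $U,W,V$. The product $RV$ is constant along streamlines, so $V$ is a nonzero constant $V_*$ on the wall.

Suppose that $u$ is Lipschitz. Then $Q=h-\varphi=B_0-\frac12|u|^2$ is Lipschitz, and it is constant on $\Gamma_1$. Odd reflection across $\Gamma_1$ shows that $\varphi$ is $C^1$ up to the exit edge, where its gradient is $(a,0,0)$ for some $a$. Near the edge,
\begin{gather*}
UU_{x_1}+WU_R+Q_{x_1}=0,\qquad UW_{x_1}+WW_R+Q_R=V^2/R,\\
U_{x_1}+W_R+W/R+c^{-2}(U\p_{x_1}+W\p_R)(Q+\varphi)=0 .
\end{gather*}
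For $f=U,W,Q$, consider the rescaled functions $(f(1+\ell x,1+\ell y)-f(1,1))/\ell$. Along a sequence $\ell\to0$ they converge locally uniformly to Lipschitz functions $\hat U,\hat W,\hat Q$ on $\{x\le0,\,y\le0\}$, and their gradients converge weakly-$*$. Let $U_*,c_*$ be the values at the edge, and put $m=(1-U_*^2/c_*^2)^{1/2}$. Since $W(1,1)=0$, passing to the limit and eliminating $\hat U$ gives
\[
U_*\hat W_x=-\tilde Q_y,\qquad U_*\hat W_y=m^2\tilde Q_x,\qquad
\tilde Q:=\hat Q-V_*^2y-(m^{-2}-1)ax .
\]
Thus $H=m\tilde Q+\mathrm iU_*\hat W$ is a holomorphic function of $Z=x/m+\mathrm iy$, and $H'$ is bounded.

On $y=0$ we have $\operatorname{Im}H=0$, and on $x=0$ we have $\operatorname{Re}H=-mV_*^2y$. By Schwarz reflection, $H$ extends across both open sides, and $\operatorname{Im}H'$ equals $0$ on the first and $mV_*^2$ on the second. A bounded harmonic function with these boundary values is a nonconstant affine function of $\arg Z$. Hence $H'=C\log Z+C'$ with $C\ne0$, which contradicts the boundedness of $H'$. \qed

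\subsection{Proof of Proposition \ref{nonunique}}

By dilation, it suffices to give an example for one value $\lambda>0$. We may assume $\theta_0<\pi/4$. Take $S=B=0$ and the nozzle $\{R_1\le R\le1,\ 0\le x_3\le1\}$, where now $R^2=x_1^2+x_2^2$. The inlet is $R=1$ and the exit is $R=R_1<\frac12$.

\medskip
\noindent\emph{Step 1. A family of spiral flows.}
Fix $n$ with $n(\gamma-1)\ge2$ and $n(2-\gamma)\ge2$; then $n\ge4$. Fix a smooth decreasing function $\rho\ge R^{-2/(\gamma+1)}$ on $(0,1]$, with equality on $[\frac12,1]$ and with $\rho=R^{-n}$ near $0$. For $\frac12\le J<1$ and $0<\kappa\le1$, let the inward radial velocity, the azimuthal velocity and the potential be
\[
U=\frac J{R\rho},\qquad V=\frac\kappa R,\qquad\varphi=h(\rho)+\frac{U^2+V^2}2 .
\]
By the choice of $\rho$ and $n$,
\[
U^2\le J^2c^2,\qquad V^2\le C_0\kappa^2c^2,\qquad|\Delta\varphi|\le C_0\rho\qquad\text{on }(0,1],
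\]
with $C_0$ independent of $J$ and $\kappa$. Fix $\lambda>C_0$. We obtain irrotational solutions of \eqref{EP} with $b=\lambda\rho-\Delta\varphi>0$. They are subsonic if $C_0\kappa^2<m:=1-J^2$. Put $\rho_1=\rho(R_1)$. The slope $V/U=\kappa\rho/J$ is largest at the exit, where it equals $\nu=\kappa\rho_1/J$. We use $\nu$ as a parameter in place of $\kappa$.

\medskip
\noindent\emph{Step 2. Nearby flows with the same data.}
For small $x$, define $\tilde\kappa$ and $\tilde J$ by
\begin{equation}\label{exitp}
\tilde\kappa=\kappa e^{-x},\qquad\tilde J^2/\rho_1^2+\tilde\kappa^2=J^2/\rho_1^2+\kappa^2 .
\end{equation}
Solve the radial problem
\[
\tilde\varphi=h(\tilde\rho)+\frac{\tilde J^2/\tilde\rho^2+\tilde\kappa^2}{2R^2},\qquad
\Delta\tilde\varphi=\lambda\tilde\rho-b,\qquad\tilde\varphi'(1)=\varphi'(1),\qquad\tilde\varphi(R_1)=\varphi(R_1).
\]
Its linearization in $\tilde\varphi$ is $-\Delta+\mu$, where $\mu=\lambda\rho/(c^2-U^2)>0$. By the implicit function theorem it has a solution that depends smoothly on $(\nu,x)$ and equals $(\rho,\varphi)$ at $x=0$. By \eqref{exitp}, $\tilde\rho(R_1)=\rho_1$. So the new flow has the same data as the old one, except possibly for the incoming direction. The directions agree if and only if
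\[
\mathcal F(\nu,x):=\log\frac{\tilde\kappa\tilde\rho(1)}{\tilde J}-\log\frac{\kappa\rho(1)}J=0 .
\]

Let a dot denote $\p_x$ at $x=0$. Then $\dot\kappa/\kappa=-1$, $\dot J/J=\nu^2$, and
\[
\dot\varphi=(c^2-U^2)\dot\rho/\rho+\nu^2f,\qquad f:=U^2(1-\rho^2/\rho_1^2)\ge0 .
\]
Hence $\dot\varphi=\nu^2\Psi$, where
\[
-\Delta\Psi+\mu\Psi=\mu f,\qquad\Psi'(1)=\Psi(R_1)=0 .
\]
The function $\Psi$ is nonnegative and does not depend on $\nu$. Since $c^2-U^2=m$ at $R=1$,
\begin{equation}\label{det}
\p_x\mathcal F(\nu,0)=\nu^2(Q-1)-1,\qquad Q:=\frac{\Psi(1)-f(1)}m .
\end{equation}

\medskip
\noindent\emph{Step 3. The number $Q$ can be made large.}
Put $a=2(\gamma-1)/(\gamma+1)<1$. On $[\frac12,1]$ we have
\[
f=J^2(R^{-a}-\rho_1^{-2}R^{-2}),\qquad k_1^2/m\le\mu\le k_2^2/m,
\]
with constants $k_1,k_2>0$ independent of $J$ and $R_1$. For all small $R_1$, the function $y=\Psi-f$ therefore satisfies
\[
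-\Delta y+\mu y=\Delta f\ge0\ \text{ on }[\tfrac12,1],\qquad y'(1)\ge a/8,\qquad y(\tfrac12)\ge-2 .
\]
Compare it with
\[
y_-=\frac{a\sqrt m}{8k_2}\,e^{-k_2(1-R)/\sqrt m}-\Big(2+\frac a{8k_2}\Big)\frac{\cosh(k_1(1-R)/\sqrt m)}{\cosh(k_1/(2\sqrt m))} .
\]
We have $y_-''\ge\mu y_-$ and $y_-'\ge0$, so $-\Delta y_-+\mu y_-\le0$. Also $y_-'(1)=a/8$ and $y_-(\frac12)\le-2$. The maximum principle gives $Q\ge y_-(1)/m$. This bound tends to $+\infty$ as $m\to0$ and does not depend on $R_1$.

Choose $m$ so small that $\nu_*=(Q-1)^{-1/2}<\tan\theta_0$ for all small $R_1$. Then choose $R_1$ so small that $C_0\rho_1^{-2}<m$, which makes all the flows with $\nu\le1$ subsonic. Since $\mathcal F(\nu,0)=0$, the quotient $\mathcal F(\nu,x)/x$ is smooth. By \eqref{det}, it vanishes at $(\nu_*,0)$ and its $\nu$-derivative there is not zero. Hence $\mathcal F(\nu(x),x)=0$ along a smooth curve with $\nu(0)=\nu_*$. For $x\ne0$, the flows with parameters $(\nu(x),0)$ and $(\nu(x),x)$ are different and have identical data. As $x\to0$, both converge smoothly to the flow with parameters $(\nu_*,0)$. \qed

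\section{Appendix}

We prove Lemmas \ref{poisson} and \ref{oblique}. Interior and smooth boundary Schauder theory is used freely; see \cite{GT,L}. In coordinates, the volume density is absorbed into the coefficients and the data. We write $\ell=1-t$.

\subsection{Regularity at a right-angled edge}

\begin{lemma}\label{right}
Let $x_0$ lie on the edge between $\Gamma_w$ and an end face $\Gamma\in\{\Gamma_0,\Gamma_1\}$. Let $a$ be a symmetric positive definite tensor. Assume that on $\Gamma_w$ the vector $a\,\dd r$ is parallel to a smooth nonvanishing field $n$, and that $n$ is tangent to $\Gamma$ along the edge.

Let $U\in H^1$ be a weak solution of $\dv(a\,\dd U-F)=f$ near $x_0$, with the conormal condition on $\Gamma_w$. On $\Gamma$ assume either the conormal condition, or that $U=0$ on $\Gamma$ and $F\cdot\nabla r=0$ on the edge. Then the following hold near $x_0$ for $0<\theta<1$, with the usual local estimates.
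\begin{enumerate}
\item[(i)] If $a,F\in C^\theta$ and $f\in L^\infty$, then $U\in C^{1,\theta}$.
\item[(ii)] In the Dirichlet case, if $a,F\in C^{1,\theta}$ and $f=0$, then $U\in C^{2,\theta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $\Gamma=\{t=0\}$. Replace $t,s$ by $t-rn^t/n^r$ and $s-rn^s/n^r$, with $n$ evaluated at $(t,s,0)$. This preserves both faces and makes $a^{rt}=a^{rs}=0$ on $r=0$.

Let $q=F^r/a^{rr}$ on $r=0$. Extend $q$ to $t<0$, oddly in the Dirichlet case and evenly otherwise. The extension is $C^\theta$ in case (i) and $C^{1,\theta}$ in case (ii). With a radial mollifier $j$ on $\R^2$, put
\[
U_1(t,s,r)=r\int q\big((t,s)-r\zeta\big)j(\zeta)\,\dd\zeta .
\]
This standard lifting has one more derivative than $q$, and $U_1=0$, $\p_rU_1=q$ on $r=0$. In the Dirichlet case it also vanishes on $t=0$. The function $U_2=U-U_1$ solves the same problem with $F'=F-a\,\dd U_1$ in place of $F$, and the $r$-component of $F'$ vanishes on $r=0$.

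Reflect $U_2$ evenly in $r$. The reflected coefficients and the reflected field $F'$ are $C^\theta$, and only the flat face $t=0$ remains. This proves (i).

In case (ii) the reflected coefficients are Lipschitz, so $U_2\in H^2$ up to the flat face. Moreover, $a^{ij}\p_{ij}U_2$ is the even extension of $\dv F'-\p_ia^{ij}\p_jU_2$, which is $C^\theta$ by (i). Schauder theory for the Dirichlet problem gives (ii).
\end{proof}

By \eqref{orth}, the lemma applies at the inlet edge to $a=g_0^{-1}$ and to $a=A$.

\subsection{Proof of Lemma \ref{poisson}}

Normalize $|K|_*+\|f\|_\infty\le1$. Since $|K|\le\ell^{\sigma-1}$ and $\sigma>\frac12$,
\[
\int_{B_R\cap M}|K|^2\le CR^{1+2\sigma}
\]
for every ball $B_R$. In particular $\Phi$ exists and $\|\Phi\|_{H^1}\le C$.

Freeze the coefficients at a point $x_0$ and make them Euclidean by a linear change of variables. Near $x_0$, the domain becomes a cone with vertex $x_0$. This cone is the whole space, a half space, a right-angled wedge with two Neumann faces, or a Dirichlet--Neumann wedge of angle $\omega'\le\omega$. Consider nonconstant homogeneous harmonic functions of locally finite energy that satisfy the boundary conditions. In the first three cases their degree is at least $1$, by reflection. In the last case the lowest degree is $\pi/(2\omega')$. Indeed, in polar coordinates $(\varrho,\vartheta)$ around the edge, with $\vartheta=0$ on the wall, the solution $\varrho^{\pi/(2\omega')}\cos(\pi\vartheta/(2\omega'))$ is positive and so corresponds to the first spherical eigenfunction. By expansion in spherical eigenfunctions, the energy in $B_R$ of a solution of the frozen homogeneous problem, divided by $R^{1+2\sigma_*}$, is nondecreasing in $R$.

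Compare $\Phi$ with the solution of that problem having the same values on $\p B_R\cap M$. For $I(R)=\int_{B_R\cap M}|\nabla\Phi|^2$ and $R'<R$, we obtain
\[
I(R')\le C\big((R'/R)^{1+2\sigma_*}+R^2\big)I(R)+CR^{1+2\sigma},
\]
as long as $B_R$ meets only faces that contain $x_0$. Since $\sigma<\sigma_*$, Campanato's iteration lemma \cite[Chapter III, Lemma 2.1]{G} gives, for small $R$,
\[
I(R')\le C(R'/R)^{1+2\sigma}I(R)+C(R')^{1+2\sigma}.
\]
Apply this first at edge points, then at face points up to their distance from the edges, and then at interior points up to their distance from the boundary. We get $I(R)\le CR^{1+2\sigma}$ for all balls. Morrey's lemma gives $\|\Phi\|_\sigma\le C$.

For $x$ near the exit, apply the scaled $C^{1,\alpha}$ estimate to $\Phi-\Phi(x)$ on the ball of radius $\ell(x)/2$, which meets no face other than the wall. Elsewhere use the unscaled estimate, together with Lemma \ref{right}(i) at the inlet edge. This gives $|\nabla\Phi|_*\le C$. \qed

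\subsection{Proof of Lemma \ref{oblique}}

Let $A_0$ be the inverse of a smooth product metric $\dd t^2+g_\Sigma$. For $0\le\tau\le1$ put
\[
A_\tau=(1-\tau)A_0+\tau A,\qquad Z_\tau=(1-\tau)\p_t+\tau u_0 .
\]
Each $Z_\tau$ is tangent to the wall and satisfies $Z_\tau\cdot\nabla t>0$. We have $A_\tau(\dd t,\dd r)=0$ on the inlet edge. On the exit edge, $A_\tau^{tr}/(A_\tau^{tt}A_\tau^{rr})^{1/2}$ lies between $0$ and its value at $\tau=1$. So the angle there, in the metric $A_\tau^{-1}$, is at most $\max\{\omega,\pi/2\}=\pi/(2\sigma_*)$.

Let $\mathbb F$ be the space of $C^\theta$ vector fields that are tangent to the wall along the inlet edge. Consider the norm-continuous family of operators
\begin{gather*}
L_\tau:\{\chi\in C^{1,\theta}(M):\chi|_{\Gamma_0}=0\}\longrightarrow\big(\mathbb F/(\mathbb F\cap\mathbb F_0)\big)\times C^\theta(\Gamma_1),\\
L_\tau\chi=\big(A_\tau\dd\chi,\ Z_\tau\cdot\nabla\chi|_{\Gamma_1}\big).
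\end{gather*}
We show that $L_1$ is an isomorphism.

\medskip
\noindent\emph{Step 1. An a priori estimate.}
We claim that, for each $\tau$,
\begin{equation}\label{apriori}
\|\chi\|_{1,\theta}\le C(\|L_\tau\chi\|+\|\chi\|_{C^1}).
\end{equation}
We use Simon's scaling method \cite{Si}. If \eqref{apriori} fails, there are $\chi_n$ and $F_n$ with $A_\tau\dd\chi_n-F_n\in\mathbb F_0$, $[\nabla\chi_n]_\theta=1$ and
\[
\|\chi_n\|_{C^1}+\|F_n\|_\theta+\|Z_\tau\cdot\nabla\chi_n\|_{C^\theta(\Gamma_1)}\to0 .
\]
Choose two points at which the H\"older quotient of $\nabla\chi_n$ is at least $\frac12$. Their distance $\delta_n$ tends to $0$. After passing to a subsequence, we can choose convergent points $x_n$, within $O(\delta_n)$ of these two points, that lie on every face whose distance from them is $O(\delta_n)$. In product coordinates set
\[
\hat\chi_n(x)=\delta_n^{-1-\theta}\big(\chi_n(x_n+\delta_nx)-\chi_n(x_n)-\delta_n\nabla\chi_n(x_n)\cdot x\big).
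\]
A subsequence converges locally in $C^1$ to a function $\hat\chi$ on the whole space, a half space or a quarter space. The limit is not affine, and $[\nabla\hat\chi]_\theta<\infty$.

Subtract from $A_\tau\dd\chi_n-F_n$ and from $Z_\tau\cdot\nabla\chi_n$ their values at $x_n$, and divide by $\delta_n^\theta$. The terms that come from the variation of the coefficients tend to zero, because $A_\tau,Z_\tau\in C^\theta$ and $\nabla\chi_n\to0$ uniformly. So $\hat\chi$ solves the homogeneous problem with frozen coefficients. After a linear change of variables, it is harmonic and satisfies the Neumann condition on the wall, if a wall is present. We reflect it evenly across the wall.

If the inlet is present, it is orthogonal to the wall. Odd reflection then makes $\hat\chi$ an entire harmonic function.

If the exit is present, the reflected domain is a wedge $\{|\vartheta|<\omega'\}\times\R$ with $\omega'\le\pi/(2\sigma_*)$. This includes the half space, for which $\omega'=\pi/2$. The frozen vector $Z$ is tangent to the wall, so the reflection preserves it. Therefore $q=Z\cdot\nabla\hat\chi$ is harmonic and vanishes on the whole boundary of the wedge. It is globally $\theta$-H\"older, so $|q|\le C\varrho^\theta$, where $\varrho$ is the distance from the edge. Take $\theta<\theta'<\sigma_*$. The maximum principle for bounded functions on $\{\varrho<R\}$ gives
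\[
|q|\le CR^{\theta-\theta'}\varrho^{\theta'}\frac{\cos\theta'\vartheta}{\cos\theta'\omega'} .
\]
Letting $R\to\infty$, we get $q=0$. Every line parallel to $Z$ meets the wedge in a half line, so $\hat\chi$ again extends to an entire harmonic function.

In all cases the extension grows at most like $|x|^{1+\theta}$, so it is affine. This contradiction proves \eqref{apriori}.

\medskip
\noindent\emph{Step 2. The index.}
By \eqref{apriori}, each $L_\tau$ has closed range and finite-dimensional kernel. The index of such operators is constant along a norm-continuous path \cite[Chapter IV, \S5]{K}.

We check that $L_0$ is invertible. Given $(F,G)$, add to $F$ a divergence free $C^\theta$ multiple of $\p_t$ so that $F\cdot\nabla t=G$ on $\Gamma_1$. The exit condition then becomes the conormal condition. The Lax--Milgram theorem gives a unique weak solution. It lies in $C^{1,\theta}$ by Lemma \ref{right}(i), which for $A_0$ applies at both edges. Hence $L_1$ has index zero.

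\medskip
\noindent\emph{Step 3. Injectivity.}
Suppose that $L_1\chi=0$ and $\max\chi>0$. Away from the exit, $A$ is $C^{1,\alpha}$. The strong maximum principle and Hopf's lemma show that $\chi<\max\chi$ outside $\Gamma_1$.

Choose a smooth compactly supported function $j$ with $j(0)=0$ and $j'(0)=1$, and put
\[
\Theta=t-C_*\,\eta\, j(r/\eta)-\ell^{1+\sigma/2}.
\]
The middle term is omitted if there is no wall. First take $C_*$ so large that $A(\dd\Theta,\dd r)<0$ on $\Gamma_w$. Next take $\eta$ so small that $u_0\cdot\nabla\Theta>0$ on $\Gamma_1$; this is possible because $u_0\cdot\nabla r=0$ on the wall. Since $|\nabla A|\le C\ell^{\sigma-1}$, there is $\ell_0>0$ such that
\[
\dv(A\,\dd\Theta)\le C\ell^{\sigma-1}-C^{-1}\ell^{\sigma/2-1}<0\qquad\text{for }0<\ell\le\ell_0 .
\]

Consider a maximum point of $\chi-\eps'\Theta$ on $\{\ell\le\ell_0\}$. For small $\eps'>0$ it does not lie on $\{\ell=\ell_0\}$. It is not an interior point, because the function is a strict subsolution. It does not lie on $\Gamma_w\setminus\Gamma_1$, because the function increases in the inward direction $A\,\dd r$. It does not lie on $\Gamma_1$, because the function increases in the direction $-u_0$. This last direction is admissible also at the edge, where it runs along the wall. The contradiction shows that $\chi\le0$, and likewise $\chi\ge0$. So $L_1$ is an isomorphism.

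\medskip
\noindent\emph{Step 4. The weighted estimate.}
Let $\|F\|_X+\|G\|_\sigma\le1$, so that $\|\chi\|_{1,\sigma}\le C$. Away from the exit, Schauder theory and Lemma \ref{right}(ii) bound $\chi$ in $C^{2,\alpha}$.

For $x$ near the exit, write $\ell=\ell(x)$, and let $\tilde\chi$ be $\chi$ minus its first order Taylor polynomial at $x$. On $B_{\ell/2}(x)\cap M$ we have $|\tilde\chi|\le C\ell^{1+\sigma}$ and
\[
A^{ij}\p_{ij}\tilde\chi=\dv F-\p_iA^{ij}\p_j\chi .
\]
The right side is $O(\ell^{\sigma-1})$, and its $C^\alpha$ seminorm is $O(\ell^{\sigma-1-\alpha})$. On the wall, the conormal derivative of $\tilde\chi$ equals $F^r-A^{rj}\p_j\chi(x)$. It is $O(\ell^\sigma)$, because $|\nabla\tilde\chi|\le C\ell^\sigma$, and its gradient obeys the same two bounds as the right side. The scaled Schauder estimate gives
\[
\ell^{1-\sigma}|\nabla^2\chi|+\ell^{1+\alpha-\sigma}[\nabla^2\chi]_\alpha\le C\qquad\text{on }B_{\ell/4}(x)\cap M .
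\]
Hence $\|\dd\chi\|_X\le C$. \qed

\end{document}
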